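\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\foz}{\mathfrak{oz}}
\newcommand{\fess}{\mathfrak{ess}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\ARI}{\mathsf{ARI}}
\newcommand{\ari}{\mathsf{ari}}
\newcommand{\adari}{\mathsf{adari}}
\newcommand{\ganit}{\mathsf{ganit}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\mantar}{\mathsf{mantar}}
\newcommand{\Eter}{\fE\text{-}\mathsf{ter}}
\newcommand{\Epush}{\fE\text{-}\push}
\newcommand{\baral}{\underline{\mathsf{al}}}
\newcommand{\barfol}{\underline{\mathfrak{ol}}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}

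\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\'{E}calle's senary relation and products with one letter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B40, 11M32.}
\keywords{bimoulds, senary relation, flexion units, weak alternality}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of \'{E}calle's senary relation for an arbitrary flexion unit. The relation is obtained by comparing one twisted shuffle relation, in which one factor is a single letter, with its mirror image.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{senary relation} is a six-term identity between two consecutive components of a bimould. \'{E}calle \cite[(3.58)]{ecalle11} stated it as a consequence of dimorphy, that is, of alternality together with a twisted alternality of the swapped bimould. Kawamura \cite[Theorem 1.1]{kawamura25b} proved it for every flexion unit. The purpose of this note is to prove his theorem by an elementary argument. All the notation is recalled in Section \ref{sec:prelim}.

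\begin{theorem}[$=$ Propositions \ref{prop:mantar} and \ref{prop:weak} $+$ Theorem \ref{thm:weak}]\label{thm:main}
For any flexion unit $\fE$ with conjugate $\fO$, every $B\in\ARI_{\baral/\barfol}$ satisfies
\begin{equation}\label{eq:senary}
\Eter(B)=(\push\circ\mantar\circ\Eter\circ\mantar)(B).
\end{equation}
\end{theorem}

Only a small part of each symmetry is needed. We call a bimould \emph{weakly $\fO$-alternal} if it vanishes on the twisted shuffle product $z*\bw$ of a letter $z$ with a non-empty word $\bw$ (Definition \ref{def:weak}).

\begin{theorem}[$=$ Theorem \ref{thm:weak}]\label{thm:intro_weak}
Let $B\in\ARI$ be $\mantar$-invariant and even in length $1$. If $\swap(B)$ is weakly $\fO$-alternal, then \eqref{eq:senary} holds.
\end{theorem}

The proof rests on one observation. After swapping, the three terms of $\Eter(B)$ are exactly the first three terms of $\swap(B)(z*\bw)$. Hence $\Eter(B)$ is the negative of the sum of the remaining terms, and that sum is symmetric under a reflection because $B$ is $\mantar$-invariant. This symmetry is \eqref{eq:senary}.

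Let us compare this with earlier work. The proof in \cite{kawamura25b} establishes the bisymmetrality of the bimould $\fess$, uses the transport $\adari(\fess)$ to show that $B$ is $\Epush$-invariant, and then proves an operator identity relating $\Epush$ to \eqref{eq:senary}. None of these steps occurs here, nor does the $\ari$-bracket. On the other hand, we do not recover the other theorems of that paper.

For the polar unit $\fE\binom{u}{v}=1/u$, the relation is the input from which Schneps \cite{schneps12} derived an injection $\dmr_{0}\hookrightarrow\krv_{2}$ of the double shuffle Lie algebra into the Kashiwara--Vergne Lie algebra. This case was checked in small depths by Furusho--Komiyama \cite{fk22} and proved by Schneps \cite{schneps25} and Enriquez--Furusho \cite{ef25}. Two later papers on it are the closest to ours. Ren \cite{ren26} gave a short proof for Lie series, which combines the shuffle and harmonic antipodes with a change of generators and a lemma on the extremal words of a Lie polynomial. It also identifies the resulting special derivation explicitly. Kawamura--Maesaka \cite{km26} showed that the Kashiwara--Vergne equations are equivalent to the double shuffle relations in which one factor of the harmonic product has depth one. Thus the sufficiency of one-letter products for Lie series is due to them, as is the terminology ``weak''. Their treatment goes through a transport of weak dimorphy \cite[\S 5]{km26}. Our argument applies to bimoulds and to every unit, and it needs no harmonic antipode, change of generators or transport.

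Two of our tools are classical in the untwisted case $\fE=0$. One is the addition of a zeroth letter, which turns $\push$ into a rotation. The other is the comparison of a one-letter shuffle relation with its image under a dihedral symmetry. See \cite{goncharov01}, \cite{ikz06} and \cite[Lemma 2.5.5]{schneps15}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bimoulds and flexion units}
Our conventions are those of \cite{kawamura25a,kawamura25b}. A \emph{bimould} $M$ is a sequence of functions $M\binom{u_{1},\ldots,u_{r}}{v_{1},\ldots,v_{r}}$, one for each \emph{length} $r\ge0$, and $\ARI$ consists of the bimoulds which vanish in length $0$. The class of functions plays no role: we only use that they form commutative algebras in which injective linear substitutions of the variables can be made.

A \emph{letter} is a pair $w=\binom{u}{v}$ of linear forms in the variables, and we put $\bar w\coloneqq\binom{-u}{-v}$. We always write $w_{i}=\binom{u_{i}}{v_{i}}$. Bold symbols denote words, and a bimould is regarded as a function of words. We also use linear combinations of words whose coefficients are functions of the variables. Bimoulds and operations on words are extended to these linearly, \emph{leaving the coefficients unchanged}.

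We need the operators
\begin{align*}
\mantar(M)(w_{1}\cdots w_{r})&\coloneqq(-1)^{r-1}M(w_{r}\cdots w_{1}),\\
\push(M)(w_{1}\cdots w_{r})&\coloneqq M\binom{-u_{1}-\cdots-u_{r},\ u_{1},\ \ldots,\ u_{r-1}}{-v_{r},\ v_{1}-v_{r},\ \ldots,\ v_{r-1}-v_{r}},\\
\swap(M)(w_{1}\cdots w_{r})&\coloneqq M\binom{v_{r},\ v_{r-1}-v_{r},\ \ldots,\ v_{1}-v_{2}}{u_{1}+\cdots+u_{r},\ \ldots,\ u_{1}+u_{2},\ u_{1}}.
\end{align*}

A \emph{flexion unit} is a bimould $\fE$ of length $1$ which is odd, $\fE(\bar w)=-\fE(w)$, and satisfies the \emph{tripartite identity}
\begin{equation}\label{eq:tripartite}
\fE\binom{u_{1}}{v_{1}}\fE\binom{u_{2}}{v_{2}}=\fE\binom{u_{1}+u_{2}}{v_{1}}\fE\binom{u_{2}}{v_{2}-v_{1}}+\fE\binom{u_{1}+u_{2}}{v_{2}}\fE\binom{u_{1}}{v_{1}-v_{2}}.
\end{equation}
Its \emph{conjugate} $\fO\binom{u}{v}\coloneqq\fE\binom{v}{u}$ is again a flexion unit. Indeed, $\fO$ is odd, and \eqref{eq:tripartite} at the letters $\binom{v_{1}}{u_{1}+u_{2}}$ and $\binom{v_{2}-v_{1}}{u_{2}}$ becomes, by oddness, the tripartite identity for $\fO$ at $w_{1}$ and $w_{2}$. We fix $\fE$ and $\fO$ from now on.

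The operator $\Eter$ is the identity in lengths $0$ and $1$. For $r\ge2$ it is given by
\begin{multline*}
\Eter(M)(w_{1}\cdots w_{r})\coloneqq M(w_{1}\cdots w_{r})-M(w_{1}\cdots w_{r-1})\fE(w_{r})\\
+M\left(w_{1}\cdots w_{r-2}\binom{u_{r-1}+u_{r}}{v_{r-1}}\right)\fE\binom{u_{r}}{v_{r}-v_{r-1}}.
\end{multline*}

\subsection{Twisted symmetries}
A bimould in $\ARI$ is \emph{alternal} if it vanishes on the shuffle product $\bw\sh\bw'$ of any two non-empty words. We contract a non-empty word to a multiple of a single letter by
\[
\langle w_{1}\cdots w_{k}\rangle\coloneqq\left(\prod_{j=2}^{k}\fO\binom{u_{j}}{v_{j}-v_{1}}\right)\cdot\binom{u_{1}+\cdots+u_{k}}{v_{1}}.
\]
The operator $\ganit(\foz)$, attached to $\foz(w_{1}\cdots w_{r})=\fO(w_{1})\cdots\fO(w_{r})$, is then
\begin{equation}\label{eq:ganit}
\ganit(\foz)(C)(\bw)\coloneqq\sum_{\bw=\bd_{1}\cdots\bd_{s}}C\bigl(\langle\bd_{1}\rangle\cdots\langle\bd_{s}\rangle\bigr),
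\end{equation}
where the sum runs over all ways to cut $\bw$ into non-empty blocks. This is the usual definition, written letter by letter as in \cite[Lemma 3.9]{kawamura25a}.

\begin{definition}[{\cite[\S 3.4]{ecalle11}}]
A bimould is \emph{$\fO$-alternal} if it equals $\ganit(\foz)(C)$ for an alternal $C$. The space $\ARI_{\baral/\barfol}$ consists of the alternal bimoulds $B$ such that $\swap(B)$ is $\fO$-alternal and $B$ is even in length $1$, that is, $B(\bar w)=B(w)$.
\end{definition}

\begin{definition}\label{def:weak}
For two letters, put
\[
w_{1}\diamond w_{2}\coloneqq\langle w_{1}w_{2}\rangle+\langle w_{2}w_{1}\rangle
=\fO\binom{u_{2}}{v_{2}-v_{1}}\cdot\binom{u_{1}+u_{2}}{v_{1}}+\fO\binom{u_{1}}{v_{1}-v_{2}}\cdot\binom{u_{1}+u_{2}}{v_{2}}.
\]
For a letter $z$ and a word $\bw=w_{1}\cdots w_{n}$ with $n\ge0$, put
\begin{equation}\label{eq:star}
z*\bw\coloneqq\sum_{i=0}^{n}w_{1}\cdots w_{i}\,z\,w_{i+1}\cdots w_{n}-\sum_{i=1}^{n}w_{1}\cdots w_{i-1}(z\diamond w_{i})w_{i+1}\cdots w_{n}.
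\end{equation}
A bimould $A\in\ARI$ is \emph{weakly $\fO$-alternal} if $A(z*\bw)=0$ whenever $\bw$ is non-empty.
\end{definition}

\section{Two subsymmetries}
In this section we check that the elements of $\ARI_{\baral/\barfol}$ satisfy the hypotheses of Theorem \ref{thm:intro_weak}. The first fact is standard.

\begin{proposition}[{\cite[\S 2.4]{ecalle11}}]\label{prop:mantar}
An alternal bimould $B$ is $\mantar$-invariant.
\end{proposition}
\begin{proof}
Let $r\ge1$. Put $P_{i}\coloneqq w_{i}(w_{i-1}\cdots w_{1}\sh w_{i+1}\cdots w_{r})$ for $1\le i\le r$, and $P_{0}=P_{r+1}\coloneqq0$. Then $w_{i}\cdots w_{1}\sh w_{i+1}\cdots w_{r}=P_{i}+P_{i+1}$ for $0\le i\le r$, so the alternating sum of these shuffles is zero. Applying $B$ leaves $B(w_{1}\cdots w_{r})+(-1)^{r}B(w_{r}\cdots w_{1})=0$.
\end{proof}

The second is the one-letter case of the quasi-shuffle description of $\fO$-alternality. This description goes back to \'{E}calle. Komiyama \cite{komiyama21} proved it for the polar unit, and a general version is attributed to him in \cite[\S 2.2]{kawamura25b}. We prove the case that we need.

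\begin{proposition}\label{prop:weak}
An $\fO$-alternal bimould is weakly $\fO$-alternal.
\end{proposition}
\begin{proof}
We first show that $\langle z*\bd\rangle=0$ for every letter $z=\binom{u}{v}$ and every non-empty word $\bd=w_{1}\cdots w_{k}$. Group the terms as
\[
z*\bd=(zw_{1}+w_{1}z-z\diamond w_{1})w_{2}\cdots w_{k}+\sum_{i=2}^{k}w_{1}\cdots w_{i-1}(w_{i}z-z\diamond w_{i})w_{i+1}\cdots w_{k}.
\]
The first group contracts to zero, because $\langle\langle xy\rangle\bc\rangle=\langle xy\bc\rangle$ for any letters $x,y$ and any word $\bc$. The contraction of the $i$-th summand has the factor
\[
\fO\binom{u}{v-v_{1}}\fO\binom{u_{i}}{v_{i}-v_{1}}-\fO\binom{u+u_{i}}{v-v_{1}}\fO\binom{u_{i}}{v_{i}-v}-\fO\binom{u+u_{i}}{v_{i}-v_{1}}\fO\binom{u}{v-v_{i}},
\]
which is zero by the tripartite identity for $\fO$.

Now let $A=\ganit(\foz)(C)$ with $C$ alternal, and let $\bw$ be non-empty. To expand $A(z*\bw)$ by \eqref{eq:ganit}, we cut each term of $z*\bw$ into blocks. Either $z$ is a block by itself, placed before, between or after the blocks of a cutting of $\bw$, or $z$ has been inserted or merged into one block of a cutting of $\bw$. Therefore
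\[
A(z*\bw)=\sum_{\bw=\bd_{1}\cdots\bd_{s}}\left(C\bigl(z\sh\langle\bd_{1}\rangle\cdots\langle\bd_{s}\rangle\bigr)+\sum_{i=1}^{s}C\bigl(\langle\bd_{1}\rangle\cdots\langle z*\bd_{i}\rangle\cdots\langle\bd_{s}\rangle\bigr)\right).
\]
The first term vanishes since $C$ is alternal, and the others vanish since $\langle z*\bd_{i}\rangle=0$.
\end{proof}

\section{Senary relation}
From here on, the only property of $\fE$ that we use is its oddness.

\subsection{Another formulation of the operators}
Call a word $w_{0}w_{1}\cdots w_{r}$ \emph{closed} if $u_{0}+\cdots+u_{r}=0$. For a bimould $M$ and a closed word with $r\ge1$, put
\begin{equation}\label{eq:bracket}
M[w_{0}w_{1}\cdots w_{r}]\coloneqq\swap(M)\binom{u_{1},\ \ldots,\ u_{r}}{v_{1}-v_{0},\ \ldots,\ v_{r}-v_{0}}=M(p_{r}\cdots p_{1}).
\end{equation}
Here
\[
p_{j}\coloneqq\binom{v_{j}-v_{j+1}}{U_{j}},\qquad U_{j}\coloneqq u_{1}+\cdots+u_{j},\qquad v_{r+1}\coloneqq v_{0}.
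\]
These values determine the component of $M$ of length $r$: take $v_{0}=0$ and recall that $\swap$ is an involution. We also define the signed reflection
\[
(w_{1}\cdots w_{n})^{\dagger}\coloneqq(-1)^{n}\,\bar w_{n}\cdots\bar w_{1},
\]
in which $(-1)^{n}$ is a coefficient. It reverses concatenation.

\begin{lemma}\label{lem:operators}
Let $M$ be a bimould, $a,b,z$ letters and $\bc$ a word. Whenever the word on the left is closed, we have
\begin{align}
\push(M)[ab\bc]&=M[b\bc a],\label{eq:push}\\
\mantar(M)[ab\bc]&=M[(ab)^{\dagger}\bc^{\dagger}],\label{eq:mantar}\\
\Eter(M)[azb\bc]&=M[azb\bc]-M[a(z\diamond b)\bc].\label{eq:ter}
\end{align}
\end{lemma}
\begin{proof}
In each case, write the word on the left as $w_{0}w_{1}\cdots w_{r}$ and use \eqref{eq:bracket}.

The upper entries of $p_{1},\ldots,p_{r}$ add up to $v_{1}-v_{0}$, so that
\[
\push(M)(p_{r}\cdots p_{1})=M\binom{v_{0}-v_{1},\ v_{r}-v_{r+1},\ \ldots,\ v_{2}-v_{3}}{-U_{1},\ U_{r}-U_{1},\ \ldots,\ U_{2}-U_{1}}=M[w_{1}\cdots w_{r}w_{0}].
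\]
This is \eqref{eq:push}.

The partial sums of $-u_{0},-u_{r},\ldots,-u_{2}$ are $U_{r},U_{r-1},\ldots,U_{1}$. The consecutive differences of $-v_{0},-v_{r},\ldots,-v_{2},-v_{1}$ are $v_{r}-v_{0},v_{r-1}-v_{r},\ldots,v_{1}-v_{2}$. Hence
\[
M[\bar w_{1}\bar w_{0}\bar w_{r}\cdots\bar w_{2}]=M(p_{1}\cdots p_{r}),
\]
and multiplying by $(-1)^{r+1}$ gives \eqref{eq:mantar}.

Finally, let $r\ge2$ and $\bp\coloneqq p_{r}\cdots p_{3}$. By definition, $\Eter(M)(\bp p_{2}p_{1})$ equals
\[
M(\bp p_{2}p_{1})-M\left(\bp\binom{v_{2}-v_{3}}{u_{1}+u_{2}}\right)\fE\binom{v_{1}-v_{2}}{u_{1}}+M\left(\bp\binom{v_{1}-v_{3}}{u_{1}+u_{2}}\right)\fE\binom{v_{1}-v_{2}}{-u_{2}}.
\]
The two values of $\fE$ are $\fO\binom{u_{1}}{v_{1}-v_{2}}$ and $-\fO\binom{u_{2}}{v_{2}-v_{1}}$, while
\[
M\left(\bp\binom{v_{i}-v_{3}}{u_{1}+u_{2}}\right)=M\left[w_{0}\binom{u_{1}+u_{2}}{v_{i}}w_{3}\cdots w_{r}\right]\qquad(i=1,2).
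\]
Thus the last two terms add up to $-M[w_{0}(w_{1}\diamond w_{2})w_{3}\cdots w_{r}]$, which proves \eqref{eq:ter}.
\end{proof}

\begin{lemma}\label{lem:dagger}
For a letter $z$ and a word $\bc$, we have $(z*\bc)^{\dagger}=z^{\dagger}*\bc^{\dagger}$.
\end{lemma}
\begin{proof}
Since $\fO$ is odd, $(x\diamond y)^{\dagger}=\bar x\diamond\bar y=x^{\dagger}\diamond y^{\dagger}$ for any letters $x,y$. Hence $\dagger$ carries each of the two sums in \eqref{eq:star} for $z*\bc$ to the corresponding sum for $z^{\dagger}*\bc^{\dagger}$, listed in the opposite order.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Propositions \ref{prop:mantar} and \ref{prop:weak}, Theorem \ref{thm:main} is a special case of the following.

\begin{theorem}[$=$ Theorem \ref{thm:intro_weak}]\label{thm:weak}
Let $B\in\ARI$ be $\mantar$-invariant and even in length $1$. If $\swap(B)$ is weakly $\fO$-alternal, then \eqref{eq:senary} holds.
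\end{theorem}
\begin{proof}
Put $T\coloneqq\Eter(B)$. As $\mantar(B)=B$, we have to show that $T=(\push\circ\mantar)(T)$. Both sides vanish in length $0$, and in length $1$ the claim is $B(w)=B(\bar w)$. In length $r\ge2$, it suffices to compare the two sides on a closed word $azb\bc$.

The product $*$ commutes with a common translation of all lower entries, so weak $\fO$-alternality gives $B[a(z*b\bc)]=0$. By \eqref{eq:star},
\[
z*b\bc=zb\bc-(z\diamond b)\bc+b(z*\bc).
\]
In view of \eqref{eq:ter}, we obtain
\begin{equation}\label{eq:key}
T[azb\bc]=-B[ab(z*\bc)].
\end{equation}
Using this formula for $azb\bc$ and for its mirror image, we conclude that
\begin{align*}
(\push\circ\mantar)(T)[azb\bc]
&=\mantar(T)[zb\bc a]&&\text{by \eqref{eq:push}}\\
&=T[b^{\dagger}z^{\dagger}a^{\dagger}\bc^{\dagger}]&&\text{by \eqref{eq:mantar}}\\
&=-B[b^{\dagger}a^{\dagger}(z^{\dagger}*\bc^{\dagger})]&&\text{by \eqref{eq:key}}\\
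&=-B[(ab)^{\dagger}(z*\bc)^{\dagger}]&&\text{by Lemma \ref{lem:dagger}}\\
&=-B[ab(z*\bc)]&&\text{by \eqref{eq:mantar} and }\mantar(B)=B\\
&=T[azb\bc]&&\text{by \eqref{eq:key}}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The proof also accommodates the correction terms in the definition of $\dmr_{0}$. Suppose that $\swap(B)(z*\bw)$ equals a constant $\kappa_{r}$, instead of $0$, for all $\bw$ of length $r-1\ge1$. Then $\kappa_{r}$ is added to the right-hand side of \eqref{eq:key}, and the same computation gives
\[
T[azb\bc]-(\push\circ\mantar)(T)[azb\bc]=\bigl(1+(-1)^{r}\bigr)\kappa_{r}.
\]
So \eqref{eq:senary} still holds if $\kappa_{r}=0$ for all even $r$. For the mould of $\psi\in\dmr_{0}$ and the polar unit, $\kappa_{r}$ is a multiple of the coefficient of $x^{r-1}y$ in $\psi$. This coefficient is known to vanish for even $r$ \cite{racinet02}, which also makes the mould even in length $1$. This covers the case of the senary relation used in \cite{schneps12}.
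\end{remark}

\end{document}
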